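\documentclass[aps,pra,preprint,amsmath,amssymb,nofootinbib]{revtex4-2}

\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Om}{\Omega}
\newcommand{\M}{\mathcal M}
\newcommand{\Pure}{\mathcal P}
\newcommand{\T}{\mathsf T}
\newcommand{\dB}{d_{\rm B}}
\newcommand{\dF}{d_{\rm FR}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Distances on the Gaussian Bures Manifold:\\
Metric Completion, Boundary Cones, and the Exact Range of Classicality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
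We study the geodesic distance \(\dB\) of the Bures metric on centered
\(N\)-mode bosonic Gaussian states. The metric completion is the closed quantum
domain, and it is a quotient of a Siegel space. This gives an exact
finite-dimensional formula for \(\dB\) and the form of the shortest paths. At a
state with \(m\) pure modes, the tangent cone is the product of a Euclidean
space and the Bures--Wasserstein cone of complex \(m\times m\) occupation
matrices. Our main result is the optimal comparison of \(\dB\) with the
Fisher--Rao distance \(s\), uniformly in \(N\). Among pairs whose symplectic
eigenvalues are at least \(x\) vacuum units, the supremum of \(\dB\) is
\(sx/\sqrt{x^2-1}\). The minimum is an explicit function equal to
\(\min\{s,(s+\log x)/\sqrt2\}+O(1/x)\). The high-noise Fisher--Rao limit
therefore holds for distances up to \((1+\sqrt2)\log x\) and fails beyond that
radius, because paths that approach the pure states become shorter. For
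one-mode states of equal temperature, shortest paths are always unique if and
only if \(x\) is at most an explicit threshold \(x_c\approx5.30\).
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A centered Gaussian state is determined by its covariance matrix. The same
matrix determines a classical normal distribution, so the quantum Bures metric
and the classical Fisher--Rao metric can be compared on a common domain. Both
metric tensors are known explicitly \cite{Monras2013,Banchi2015}. The
Fisher--Rao distance is also explicit, and it has been used as a measure of
complexity for mixed Gaussian states \cite{DiGiulio2020}. Much less is known
about the length \(\dB\) of a shortest Bures path within the Gaussian states.

Kerskens \cite{KerskensGlobal,KerskensKilling} described the Bures tensor at
the two ends of the quantum domain. Where \(m\) Williamson modes are pure, the
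cometric has an \(m^2\)-dimensional kernel, and for one mode this boundary is at
finite radial distance. Where all symplectic eigenvalues exceed \(x\) vacuum
units, the Bures and Fisher--Rao tensors agree to relative order \(x^{-2}\).
A related splitting of the tensor appears in Ref.~\cite{Chatterjee2026}. These
statements do not determine the distance between two given states, since a
shortest path may leave the region containing its endpoints. We prove their
counterparts for distances, in three steps.

First, we identify the metric completion and give an exact formula for \(\dB\)
(Theorem~\ref{thm:quotient}). The idea of computing Bures lengths through
purifications is due to Uhlmann \cite{Uhlmann1976}. Ruan \cite{Ruan2021}
formulated it for geodesic lengths and studied geodesics in a one-mode Gaussian
family. The one-mode quotient also appears in Ref.~\cite{KerskensQuotient},
and optimization over Gaussian purifications is developed in
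Ref.~\cite{Windt2021}. Falco \emph{et al.}~\cite{Falco2026} proved that
Gaussian purifications attain the fidelity, which is a different minimization
from ours. Our statement covers all \(N\) and includes the boundary. It also
gives a negative answer to the question of Ref.~\cite{KerskensGlobal} whether
shortest Bures paths in the full state space remain Gaussian.

Second, we determine the metric structure in the \(m^2\) singular directions
(Theorem~\ref{thm:cone}). They form a Bures--Wasserstein cone. Tsang
\cite{Tsang2021} obtained the Bures--Wasserstein expression from the fidelity
in the Poisson limit of weak light. Here it appears as a factor of the tangent
cone at every boundary point.

Third, we find the exact range of the classical limit
(Theorem~\ref{thm:main}). If all symplectic eigenvalues of two states are at
least \(x>1\), and their Fisher--Rao distance is \(s\), then
\begin{equation}
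    \Psi_x(s)\leq\dB\leq\frac{x}{\sqrt{x^2-1}}\,s,
    \qquad
    \Psi_x(s)=\min\Bigl\{s,\frac{s+\log x}{\sqrt2}\Bigr\}+O(x^{-1}).
    \label{eq:summary}
\end{equation}
The function \(\Psi_x\) is explicit, and both bounds are optimal among bounds
independent of \(N\). Thus no noise level, however high, makes all Bures
distances classical. Chen \emph{et al.}~\cite{Chen2026} compare quantum and
classical distances of warm Gaussian states for the trace norm. That distance
is bounded and does not resolve the large separations at which
Eq.~\eqref{eq:summary} changes regime.

\paragraph{Status of the claims.}
The metric tensor and its Williamson-frame spectrum are taken from earlier
work. Sections~\ref{sec:completion} and \ref{sec:boundary} apply standard
methods for isometric group actions \cite{Alexandrino2015}.
Section~\ref{sec:classical} contains the main new argument, which reduces the
\(N\)-mode comparison to one mode. One supplementary estimate,
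Proposition~\ref{prop:extensive}, is not known to be sharp.
Section~\ref{sec:outlook} discusses what remains open.

\section{Gaussian Bures geometry and its completion}
\label{sec:completion}

\subsection{Conventions and Williamson frames}

Set \(\hbar=1\), and let \(V=2\Sigma\) be the covariance matrix in vacuum
units. The symplectic form, in any number of modes, is \(\Om=\bigoplus J\) with
\(J=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)\). Write the
Williamson decomposition as \(V=SDS^\T\), with \(D=\bigoplus_k x_kI_2\). The
quantum domain and its faithful interior are
\begin{equation}
    \M_Q=\{V:V+i\Om\geq0\},\qquad \M_Q^\circ=\{V:V+i\Om>0\}.
\end{equation}
They correspond to \(x_{\min}\geq1\) and \(x_{\min}>1\), where
\(x_{\min}=\min_kx_k\). On \(\M_Q\) we put \(x_k=\cosh2u_k\) with
\(u_k\geq0\). The symbol \(|\cdot|\) denotes the Frobenius norm of a matrix.

The Bures metric \(g_{\rm B}\) is one quarter of the quantum Fisher
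information. Its cometric is \cite{Monras2013,KerskensGlobal}
\begin{equation}
    g_{\rm B}^*(P,P)=8\Tr(PVPV)+8\Tr(P\Om P\Om).
    \label{eq:cometric}
\end{equation}
We write \(\dB\) for the Riemannian distance on \(\M_Q^\circ\). Dropping the
second term gives the Fisher--Rao metric, in the normalization of
Ref.~\cite{KerskensGlobal}:
\begin{equation}
    g_{\rm FR}(X,X)=\tfrac18\Tr(V^{-1}XV^{-1}X),
    \qquad
    \dF(V_0,V_1)^2=\tfrac18\sum_{i=1}^{2N}\mu_i^2,
    \label{eq:FR}
\end{equation}
where \(e^{\mu_i}\) are the eigenvalues of \(V_0^{-1}V_1\).

Along a real-analytic path \(V(t)\) in \(\M_Q^\circ\), the matrix \(S(t)\) and
the unordered eigenvalues \(x_k(t)\) can be chosen analytic
\cite{JainMishra}. This follows from Rellich's theorem applied to
\(iV^{1/2}\Om V^{1/2}\). Let \(A^-\) and \(A^+\) be the antisymmetric and
symmetric parts of \(S^{-1}\dot S\). Their \(2\times2\) blocks commute and
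anticommute with \(J\), respectively, and
\begin{equation}
    (S^{-1}\dot VS^{-\T})_{kl}
    =\delta_{kl}\dot x_kI_2+(x_l-x_k)A^-_{kl}+(x_k+x_l)A^+_{kl}.
    \label{eq:velocity}
\end{equation}
At \(V=D\), the cometric multiplies these two kinds of block by
\(8(x_kx_l-1)\) and \(8(x_kx_l+1)\). Symplectic invariance then gives
\begin{equation}
    g_{\rm B}(\dot V,\dot V)=\sum_k\dot u_k^2
    +\frac18\sum_{k,l}\left[
    \frac{(x_k-x_l)^2}{x_kx_l-1}|A^-_{kl}|^2
    +\frac{(x_k+x_l)^2}{x_kx_l+1}|A^+_{kl}|^2\right].
    \label{eq:speed}
\end{equation}
The Fisher--Rao weights are \(8x_kx_l\) on both kinds of block, so
\begin{equation}
    \frac{x_{\min}^2}{x_{\min}^2+1}\,g_{\rm FR}
    \leq g_{\rm B}\leq
    \frac{x_{\min}^2}{x_{\min}^2-1}\,g_{\rm FR}.
    \label{eq:local}
\end{equation}

\subsection{The purification quotient}

Let \(\Pure=\{SS^\T:S\in\Sp(4N,\mathbb R)\}\) be the set of pure Gaussian
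covariances of the system and \(N\) ancillary modes. With the Fubini--Study
metric \(\frac1{16}\Tr(\Gamma^{-1}d\Gamma)^2\), it is a Siegel space, complete
and nonpositively curved \cite{Siegel1943,Chatterjee2026}. Denote its distance
by \(\delta\). Any two of its points are joined by a unique geodesic, of the
form
\begin{equation}
    \Gamma(t)=S\Bigl[\bigoplus_{j=1}^{2N}
    \diag(e^{a_jt},e^{-a_jt})\Bigr]S^\T,
    \qquad
    \delta\bigl(\Gamma(0),\Gamma(1)\bigr)^2=\frac18\sum_ja_j^2.
    \label{eq:siegel}
\end{equation}
Let \(\pi(\Gamma)\) be the system block of \(\Gamma\). The closed subgroup
\(G=\{I\oplus T:T\in\Sp(2N,\mathbb R)\}\) acts properly and isometrically on
\(\Pure\), and it preserves \(\pi\).

We need the following known facts about purifications
\cite{BoteroReznik,Falco2026}.

\begin{lemma}[Gaussian purifications]
\label{lem:fibres}
The map \(\pi:\Pure\to\M_Q\) is onto and has local continuous sections. Its
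fibres are the orbits of \(G\). Over a state with exactly \(m\) pure modes, the
stabilizer is isomorphic to \(U(m)\).
\end{lemma}

\begin{proof}
Let \(q_1,p_1,\dots,q_{2N},p_{2N}\in\mathbb R^{2N}\) be the columns of the
first \(2N\) rows of \(S\). Let \(W\) be the complex matrix with columns
\(q_j-ip_j\). Then \(WW^\dagger=\pi(SS^\T)+i\Om\). Conversely, any solution of
\(WW^\dagger=V+i\Om\) defines \(2N\) rows that extend to a symplectic matrix.
The choice \(W=(V+i\Om)^{1/2}\), followed by symplectic Gram--Schmidt, gives
the sections.

Two solutions \(W\) differ by a unitary right factor. This factor corresponds
to an orthogonal symplectic right factor of \(S\), which does not change
\(SS^\T\). Two symplectic matrices with the same first \(2N\) rows differ by a
left factor in \(G\). Hence each fibre is one orbit.

For the stabilizer we may take \(V=D\) and the product of two-mode squeezed
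vacua as its purification. The ancillary block is then \(D\), and the
off-diagonal block is \(C=\bigoplus_k\sqrt{x_k^2-1}\,\diag(1,-1)\). The
conditions \(CT^\T=C\) and \(TDT^\T=D\) say that \(T\) is the identity on the
partners of the mixed modes and is orthogonal symplectic on the other \(m\).
\end{proof}

\begin{theorem}[Distance formula and completion]
\label{thm:quotient}
For \(V_0,V_1\in\M_Q\), consider all \(a_j\in\mathbb R\) and
\(q_j,p_j\in\mathbb R^{2N}\), \(1\leq j\leq2N\), such that
\(\sum_j(q_jp_j^\T-p_jq_j^\T)=\Om\) and the curve
\begin{equation}
    V(t)=\sum_{j=1}^{2N}
    \bigl(e^{a_jt}q_jq_j^\T+e^{-a_jt}p_jp_j^\T\bigr)
    \label{eq:curve}
\end{equation}
satisfies \(V(0)=V_0\) and \(V(1)=V_1\). Define
\begin{equation}
    d(V_0,V_1)^2=\frac18\min\sum_ja_j^2 .
    \label{eq:distance}
\end{equation}
\begin{enumerate}
\item The minimum is attained. The space \((\M_Q,d)\) is complete, has the
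usual topology, and is isometric to \(\Pure/G\). Every minimizer gives a
constant-speed shortest path \eqref{eq:curve}.
\item If one endpoint is faithful, this path is faithful for \(0<t<1\).
\item On \(\M_Q^\circ\) one has \(d=\dB\). Thus \((\M_Q,d)\) is the metric
completion of the Gaussian Bures manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The curves \eqref{eq:curve} are exactly the projections of the geodesics
\eqref{eq:siegel}. So \(d\) is the distance in \(\Pure\) between the two
fibres. These are closed orbits of a group of isometries, and closed balls in
\(\Pure\) are compact. Hence the minimum is attained, and \(d\) is the complete
quotient metric. Projection does not increase distances, so a minimizing
geodesic projects to a shortest path. Continuity of \(\pi\) and of its local
sections identifies the topology.

(2) We use Kleiner's argument \cite{Alexandrino2015}. Let \(\Gamma(t)\) be a
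minimizing geodesic, and let \(h\in G\) fix \(\Gamma(t_0)\) for some
\(0<t_0<1\). Follow \(\Gamma\) up to time \(t_0\) and \(h\Gamma\) afterwards.
This path also realizes the distance between the fibres, so it has no corner.
Therefore \(h\) fixes \(\dot\Gamma(t_0)\), and with it the whole geodesic. The
stabilizer at a faithful endpoint is trivial, so \(h\) is the identity. By
Lemma~\ref{lem:fibres}, \(V(t_0)\) is faithful.

(3) At \(\Gamma=I\), the tangent space of \(\Pure\) consists of the symmetric
\(X\) with \(\Om X\Om=X\). The orthogonal projection onto it is
\(Q\mapsto(Q+\Om Q\Om)/2\). By symplectic covariance, the function
\(\Tr(Q\Gamma)\) therefore has gradient \(8(\Gamma Q\Gamma+\Om Q\Om)\) at any
\(\Gamma\in\Pure\). The squared norm of this gradient is
\begin{equation}
    8\Tr(Q\Gamma Q\Gamma)+8\Tr(Q\Om Q\Om).
    \label{eq:upstairs}
\end{equation}
For \(Q=P\oplus0\), this is Eq.~\eqref{eq:cometric} at \(V=\pi(\Gamma)\). Hence
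\(\pi\) is a Riemannian submersion over \(\M_Q^\circ\).

Since \(\Pure\) is complete, every piecewise smooth path in \(\M_Q^\circ\) has
a horizontal lift, of the same length. This gives \(d\leq\dB\). By (2), a
minimizer between faithful states projects to a path in \(\M_Q^\circ\) of Bures
length at most \(d\). This gives \(\dB\leq d\). Finally, \(\M_Q^\circ\) is
dense in \(\M_Q\).
\end{proof}

From now on we write \(\dB\) for \(d\) on all of \(\M_Q\). Note that any two
faithful states are joined by an \emph{analytic} shortest path in
\(\M_Q^\circ\), to which Eq.~\eqref{eq:speed} applies.

\begin{corollary}[Shortest paths in the full state space]
\label{cor:fidelity}
Let \(\mathcal F=\|\sqrt{\rho_0}\sqrt{\rho_1}\|_1\) be the fidelity of two
centered Gaussian states. Then \(\mathcal F\geq e^{-\dB^2/2}\), and
\(\arccos\mathcal F<\dB\) if the states are distinct. In particular, no
nonconstant shortest Bures path in the full state space lies in
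\(\M_Q^\circ\).
\end{corollary}

\begin{proof}
The endpoints of a minimizing geodesic \eqref{eq:siegel} are purifications of
the two states. Their overlap is \(\prod_j\cosh(a_j/2)^{-1/2}\), which is at
least \(\exp(-\sum_ja_j^2/16)=e^{-\dB^2/2}\). By Uhlmann's theorem, the overlap
is at most \(\mathcal F\). Now use \(e^{-d^2/2}>\cos d\) for \(0<d\leq\pi/2\),
together with \(\arccos\mathcal F\leq\pi/2\). The last claim follows because
\(\arccos\mathcal F\) is the Bures geodesic distance in the full state space.
\end{proof}

\section{Metric structure of the Williamson boundary}
\label{sec:boundary}

\subsection{Distance to the boundary strata}

\begin{proposition}[Exact distance to each stratum]
\label{prop:strata}
Order the parameters of \(V\in\M_Q\) as \(u_1\leq\dots\leq u_N\). The distance
from \(V\) to the set of states with at least \(m\) pure modes is
\((u_1^2+\dots+u_m^2)^{1/2}\).
\end{proposition}

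\begin{proof}
Apply Eq.~\eqref{eq:speed} to a shortest path. Since sorting does not increase
Euclidean distances, the map \(V\mapsto(u_1,\dots,u_N)\) is \(1\)-Lipschitz on
\(\M_Q^\circ\). By continuity it is \(1\)-Lipschitz on \(\M_Q\). This gives the
lower bound. It is attained by keeping \(S\) fixed and decreasing
\(u_1,\dots,u_m\) linearly to zero.
\end{proof}

\begin{remark}[The dilation potential]
By Eq.~\eqref{eq:speed}, the spectral directions are orthogonal to the frame
directions. The potential of Ref.~\cite{KerskensGlobal} is
\(\Phi=-\sum_k\log\sinh2u_k\) up to a constant, and dilation has
\(\dot u_k=\frac12\coth2u_k\). Hence the dilation field equals
\(-\frac14\operatorname{grad}_{\rm B}\Phi\) on all of \(\M_Q^\circ\), with no
restriction to a fixed frame.
\end{remark}

\subsection{Tangent cones}

Let \(\mathcal H_m^+\) be the cone of positive semidefinite complex
\(m\times m\) matrices. Its Bures--Wasserstein distance satisfies
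\cite{BhatiaJainLim}
\begin{equation}
    d_{\rm BW}(H,H')^2=\Tr H+\Tr H'-2\Tr(H^{1/2}H'H^{1/2})^{1/2}
    =\min_{U\in U(m)}|Z-Z'U|^2
    \label{eq:BW}
\end{equation}
whenever \(H=ZZ^\dagger\) and \(H'=Z'Z'^\dagger\) with \(Z,Z'\) square.

\begin{theorem}[Tangent cone at the boundary]
\label{thm:cone}
Let \(V_*\) have exactly \(m\) pure modes, and put \(n=N(2N+1)-m^2\). There is
a map \(E:\mathbb R^n\times\mathcal H_m^+\to\M_Q\) with \(E(0,0)=V_*\) such
that, uniformly on bounded sets,
\begin{equation}
    \dB\bigl(E(\epsilon\xi,\epsilon^2H),E(\epsilon\xi',\epsilon^2H')\bigr)
    =\epsilon\sqrt{|\xi-\xi'|^2+d_{\rm BW}(H,H')^2}+O(\epsilon^2).
    \label{eq:cone}
\end{equation}
Every \(V\in\M_Q\) equals \(E(\xi,H)\) for some pair with
\(|\xi|^2+\Tr H=\dB(V_*,V)^2\). Consequently, the pointed Gromov--Hausdorff
tangent cone at \(V_*\) is \(\mathbb R^n\times(\mathcal H_m^+,d_{\rm BW})\).
\end{theorem}

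\begin{proof}
By symplectic invariance, take \(V_*=D\) and the purification \(\Gamma_*\) used
in Lemma~\ref{lem:fibres}. The \(m\) pure system modes \(a_k\) and their
partners \(b_l\) are in the vacuum. The normal space \(\mathcal N\) of the
orbit \(G\Gamma_*\) has dimension
\[
    2N(2N+1)-\bigl[N(2N+1)-m^2\bigr]=n+2m^2 .
\]
We split it into two parts.

Let \(\mathcal N_0\) consist of the gradients of the functions
\(\Tr(P\pi(\Gamma))\). These functions are \(G\)-invariant, so
\(\mathcal N_0\subset\mathcal N\) and the stabilizer fixes \(\mathcal N_0\)
pointwise. By Eq.~\eqref{eq:upstairs}, \(\dim\mathcal N_0\) is the rank of
\(g_{\rm B}^*\) at \(V_*\). This rank is \(n\), since only the \(m^2\)
directions with weight \(x_kx_l-1=0\) are null.

Let \(\mathcal N_1\) consist of the tangent vectors \(X_Z\) generated by
\(\sum_{k,l}Z_{kl}a_k^\dagger b_l^\dagger-\mathrm{h.c.}\), for
\(Z\in\mathbb C^{m\times m}\). A singular value decomposition reduces \(X_Z\)
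to independent two-mode squeezers and shows that its length is \(|Z|\). The
only nonzero blocks of \(X_Z\) couple the modes \(a_k\) to the modes \(b_l\).
These blocks vanish for every vector tangent to the orbit, because the modes
\(a_k\) are uncorrelated with the ancilla. So
\(\mathcal N_1\subset\mathcal N\). Also \(d\pi(X_Z)=0\), so
\(\mathcal N_1\perp\mathcal N_0\). Counting dimensions gives
\(\mathcal N=\mathcal N_0\oplus\mathcal N_1\). The stabilizer \(U(m)\) acts on
\(Z\) by right multiplication.

Define \(E(\xi,ZZ^\dagger)=\pi\exp_{\Gamma_*}(\xi+X_Z)\) for
\(\xi\in\mathcal N_0\cong\mathbb R^n\). The result depends on \(Z\) only
through \(ZZ^\dagger\). A shortest geodesic from \(\Gamma_*\) to another orbit
is normal to \(G\Gamma_*\), which proves the claim about the image of \(E\).
By Eq.~\eqref{eq:BW}, it remains to show that, for bounded
\(v,w\in\mathcal N\),
\begin{equation}
    \min_{h\in G}\delta(\exp\epsilon v,\,h\exp\epsilon w)
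    =\epsilon\min_{U\in U(m)}\|v-U\cdot w\|+O(\epsilon^2).
    \label{eq:slice}
\end{equation}
Taking \(h\) in the stabilizer gives the upper bound. For a minimizing \(h\),
the triangle inequality gives \(\delta(\Gamma_*,h\Gamma_*)=O(\epsilon)\). The
orbit is an embedded copy of \(G/U(m)\), so \(h=e^YU\) with \(Y=O(\epsilon)\)
and \(U\) in the stabilizer. In normal coordinates at \(\Gamma_*\), the point
\(h\exp\epsilon w\) is
\[
    \epsilon\,U\cdot w+(Y\Gamma_*+\Gamma_*Y^\T)+O(\epsilon^2).
\]
The term in parentheses is tangent to the orbit, hence orthogonal to
\(v-U\cdot w\). This gives the lower bound in Eq.~\eqref{eq:slice}.
\end{proof}

\begin{remark}[Meaning of the cone coordinate]
In the state \(E(0,H)\), the formerly pure modes have occupation matrix
\(\sinh^2\sqrt H=H+O(H^2)\). The Bures--Wasserstein geometry here is thus a
geometry of occupation matrices. It differs from the transport geometry of real
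covariances considered in Ref.~\cite{KerskensGlobal}, and it involves no
matching constant.
\end{remark}

\section{The range of the high-noise classical limit}
\label{sec:classical}

\subsection{One-mode geodesics}

For \(1<z<x\), define \(\tau>0\) and two functions of \(z\) by
\begin{equation}
    \cosh^2\tau=\frac{x^2-1}{z^2-1},\qquad
    \sigma_x(z)=z\tau+\artanh\frac{\tanh\tau}{z},\qquad
    \ell_x(z)=\tau\sqrt{1+z^2}.
    \label{eq:parametric}
\end{equation}
The function \(\sigma_x\) tends to \(\infty\) as \(z\downarrow1\) and to \(0\)
as \(z\uparrow x\). Set \(\Psi_x(0)=0\) and, for \(s>0\),
\begin{equation}
    \Psi_x(s)=\min\{\ell_x(z):\sigma_x(z)=s\}.
    \label{eq:Psi}
\end{equation}

Geodesics of the one-mode metric were studied in Ref.~\cite{Ruan2021}. We
derive the form that we need.

\begin{proposition}[One mode at equal temperature]
\label{prop:one-mode}
Let two one-mode states have the same symplectic eigenvalue \(x>1\) and
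Fisher--Rao distance \(s>0\). Then \(\dB=\Psi_x(s)\). The shortest paths
correspond bijectively to the minimizers \(z\) in Eq.~\eqref{eq:Psi}, and \(z\)
is the least symplectic eigenvalue along the path.
\end{proposition}

\begin{proof}
Write \(V=\cosh(2u)\,B\) with \(\det B=1\). The matrices \(B\) form a
hyperbolic plane under \(g_{\rm FR}\), and Eq.~\eqref{eq:speed} becomes
\begin{equation}
    g_{\rm B}=du^2+f(u)^2\,g_{\rm FR}(dB,dB),
    \qquad f(u)^{-2}=1+\cosh^{-2}2u .
    \label{eq:warped}
\end{equation}
On a shortest path, \(B\) runs monotonically along the hyperbolic geodesic
between its endpoints. Otherwise, moving along that geodesic at proportionally
smaller speed would shorten the path. After a symplectic transformation, we may
take \(B=\diag(e^{2r},e^{-2r})\), with \(r\) increasing by \(s\). The metric on
this surface is \(du^2+f(u)^2dr^2\).

A shortest path exists in \(u>0\) by Theorem~\ref{thm:quotient}. At unit speed,
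it has a conserved quantity \(c=f^2\dot r>0\), and
\[
    \dot u^2=1-c^2f^{-2},\qquad \ddot u=c^2f'f^{-3}>0 .
\]
Since \(u\) has equal values at the two ends, it has a single minimum, at the
midpoint \(t=0\). Put \(z=\cosh2u(0)\), so that \(c=z/\sqrt{1+z^2}\). The
variable \(w=\sinh2u\) satisfies \(\ddot w=4(1-c^2)w\). Hence
\[
    w(t)=\sqrt{z^2-1}\,\cosh\frac{2t}{\sqrt{1+z^2}} .
\]
The end condition \(w=\sqrt{x^2-1}\) gives total length \(\ell_x(z)\).
Integrating \(\dot r=c\,[1+(1+w^2)^{-1}]\) gives
\[
    s=z\tau+z\int_0^\tau\frac{d\theta}{1+(z^2-1)\cosh^2\theta}=\sigma_x(z).
\]
Conversely, each solution \(z\) of this equation defines a geodesic joining the
two states.
\end{proof}

\begin{lemma}[Uniform form of \(\Psi_x\)]
\label{lem:asymptotic}
There is an absolute constant \(C\) such that, for all \(x>1\) and \(s\geq0\),
\begin{equation}
    0\leq\min\Bigl\{s,\frac{s+\log x}{\sqrt2}\Bigr\}-\Psi_x(s)\leq\frac Cx .
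    \label{eq:asymptotic}
\end{equation}
\end{lemma}

\begin{proof}
The path with constant \(u\) has length \(f(u)s\leq s\). For the second upper
bound on \(\Psi_x\), consider
\begin{equation}
    V(t)=\alpha I_2+(1+\alpha)\diag(e^{at},e^{-at}),\qquad|t|\leq\tfrac12,
    \label{eq:shortcut}
\end{equation}
where
\[
    \alpha=\frac{x^2-1}{2(1+x\cosh s)},\qquad
    e^{a/2}=\frac{1+xe^{s}}{1+xe^{-s}}\leq xe^s .
\]
Substitution gives \(V(\pm\frac12)=x\diag(e^{\pm s},e^{\mp s})\). These two
states have Fisher--Rao distance \(s\). Up to a shift of \(t\), the curve has
the form \eqref{eq:curve} with \((a_1,a_2)=(a,0)\) and
\[
    (q_1,p_1)=\sqrt{1+\alpha}\,(e_1,e_2),\qquad
    (q_2,p_2)=\sqrt\alpha\,(e_1,-e_2).
\]
Theorem~\ref{thm:quotient} now gives
\(\Psi_x(s)\leq a/\sqrt8\leq(s+\log x)/\sqrt2\). The lower bound on \(\Psi_x\)
is an elementary estimate of Eq.~\eqref{eq:parametric}, given in
Appendix~\ref{app:estimate}.
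\end{proof}

\subsection{Optimal comparison in any number of modes}

Applying Eq.~\eqref{eq:local} directly to a shortest path loses too much. It
does not account for the length spent in reaching the low-noise region. To
separate that length from the rest of the motion, we raise all small symplectic
eigenvalues to the level \(x\) while keeping the frame.

For an analytic path \(V=SDS^\T\) in \(\M_Q^\circ\), put
\(\tilde x_k=\max\{x_k,x\}\) and \(\tilde D=\bigoplus_k\tilde x_kI_2\). Define
\begin{equation}
    \tilde V=S\tilde DS^\T,\qquad F=S\tilde D^{1/2},\qquad
    X=F^{-1}\frac{d\tilde V}{dt}F^{-\T}.
    \label{eq:clipped}
\end{equation}
The path \(\tilde V\) is continuous and piecewise analytic. Its squared
Fisher--Rao speed is \(|X|^2/8\).

\begin{lemma}[Clipping inequality]
\label{lem:clip}
Put \(\omega_{kl}=1+(x_kx_l)^{-1}\). For all but finitely many \(t\in[0,1]\),
\begin{equation}
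    g_{\rm B}(\dot V,\dot V)\geq\sum_{k:\,x_k<x}\dot u_k^2
    +\frac18\sum_{k,l}\frac{|X_{kl}|^2}{\omega_{kl}} .
    \label{eq:clip}
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:velocity}, applied to \(\tilde V\), gives the orthogonal
decomposition
\[
    X_{kl}=\delta_{kl}\frac{d\log\tilde x_k}{dt}I_2
    +\frac{\tilde x_l-\tilde x_k}{\sqrt{\tilde x_k\tilde x_l}}A^-_{kl}
    +\frac{\tilde x_k+\tilde x_l}{\sqrt{\tilde x_k\tilde x_l}}A^+_{kl}.
\]
The quantities \((x_k\pm x_l)^2/(x_kx_l)\) are increasing functions of
\(|\log(x_k/x_l)|\), and clipping does not increase this logarithm. Therefore
\[
    \frac{(x_k\pm x_l)^2}{x_kx_l\pm1}
    \geq\frac1{\omega_{kl}}\frac{(x_k\pm x_l)^2}{x_kx_l}
    \geq\frac1{\omega_{kl}}
    \frac{(\tilde x_k\pm\tilde x_l)^2}{\tilde x_k\tilde x_l}.
\]
This bounds the frame terms of Eq.~\eqref{eq:speed}. If \(x_k\geq x\), then
\(\dot u_k^2\geq\dot x_k^2/(4x_k^2)\), which covers the scalar part of
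\(X_{kk}\). If \(x_k<x\), that scalar part vanishes, and the term
\(\dot u_k^2\) is retained.
\end{proof}

\begin{theorem}[Optimal Bures--Fisher--Rao comparison]
\label{thm:main}
Let \(N\geq1\) and \(x>1\). Suppose that \(x_{\min}(V_0)\geq x\) and
\(x_{\min}(V_1)\geq x\), and put \(s=\dF(V_0,V_1)\). Then
\begin{equation}
    \Psi_x(s)\leq\dB(V_0,V_1)\leq\frac{x}{\sqrt{x^2-1}}\,s .
    \label{eq:main}
\end{equation}
For every \(x\) and \(s\), the lower bound is attained for each \(N\), and the
upper bound is the supremum over all \(N\).
\end{theorem}

\begin{proof}
Assume \(s>0\), and let \(V(t)\) be an analytic shortest path. Define \(u(t)\)
by
\[
    \cosh2u(t)=\min\{x,x_{\min}(V(t))\},
\]
and let \(r(t)\) be the Fisher--Rao length of \(\tilde V\) on \([0,t]\). At
both ends, \(\cosh2u=x\) and \(\tilde V=V\). Hence \(r(1)\geq s\).

At almost every time, either \(\dot u=0\) or \(\dot u=\dot u_k\) for some
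\(k\) with \(x_k<x\). Moreover, \(\omega_{kl}^{-1}\geq f(u)^2\) for all
\(k,l\). Lemma~\ref{lem:clip} therefore gives
\[
    g_{\rm B}(\dot V,\dot V)\geq\dot u^2+f(u)^2\dot r^2 .
\]
Multiply \(r\) by \(s/r(1)\leq1\). By Eq.~\eqref{eq:warped}, the pair \((u,r)\)
then describes a one-mode path that is no longer than \(V\). Its endpoints have
symplectic eigenvalue \(x\) and Fisher--Rao distance \(s\).
Proposition~\ref{prop:one-mode} proves the lower bound. Equality holds for such
a one-mode pair, with \(N-1\) further modes held fixed at \(xI_2\).

The set \(\{x_{\min}\geq x\}\) is a dilate of \(\M_Q\), which is geodesically
convex for \(g_{\rm FR}\) \cite{BhatiaJain}. Applying Eq.~\eqref{eq:local}
along the Fisher--Rao geodesic proves the upper bound. For sharpness, take
\(V_0=xI_{2N}\) and \(V_1=e^{2s/\sqrt N}V_0\), so that \(\dF=s\).
Equation~\eqref{eq:speed} shows that the radial path is shortest. Thus
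\[
    \dB=\frac{\sqrt N}{2}
    \Bigl[\arccosh\bigl(xe^{2s/\sqrt N}\bigr)-\arccosh x\Bigr]
    \longrightarrow\frac{xs}{\sqrt{x^2-1}}\qquad(N\to\infty).\qedhere
\]
\end{proof}

\begin{corollary}[Radius of classicality]
\label{cor:radius}
Consider pairs as in Theorem~\ref{thm:main}, and let \(x\to\infty\).
\begin{enumerate}
\item If \(\dF\leq(1+\sqrt2)\log x\), then \(\dB=\dF+O(x^{-1})\), uniformly in
\(N\) and in the pair.
\item If \(\dF=c\log x\) with a fixed \(c>1+\sqrt2\), the least value of
\(\dB/\dF\) tends to \((1+c^{-1})/\sqrt2<1\).
\end{enumerate}
Moreover, for each fixed \(x>1\), the infimum of \(\dB/\dF\) over distinct
pairs is \(1/\sqrt2\).
\end{corollary}

\begin{proof}
The two entries of the minimum in Eq.~\eqref{eq:asymptotic} agree at
\(s=(1+\sqrt2)\log x\). Both numbered statements now follow from
Theorem~\ref{thm:main} and Lemma~\ref{lem:asymptotic}. For the last statement,
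Eq.~\eqref{eq:local} gives \(\dB\geq\dF/\sqrt2\), and
Lemma~\ref{lem:asymptotic} gives \(\Psi_x(s)/s\to1/\sqrt2\) as \(s\to\infty\).
\end{proof}

\subsection{Extensive separations}

If all \(N\) modes change, \(\dF\) typically grows like \(\sqrt N\) and can
exceed the radius in Corollary~\ref{cor:radius}. The clipping inequality also
gives a criterion for this case.

\begin{proposition}[An operator criterion]
\label{prop:extensive}
In the setting of Theorem~\ref{thm:main}, suppose that
\(\Lambda^{-1}V_0\leq V_1\leq\Lambda V_0\) with \(1<\Lambda<x^4\). Then
\begin{equation}
    \dB^2\geq\Bigl(1-\frac{\sqrt\Lambda}{x^2}\Bigr)\dF^2 .
    \label{eq:extensive}
\end{equation}
\end{proposition}

\begin{proof}
Put \(M=\log\Lambda\) and \(y=x\Lambda^{-1/4}\in(1,x)\). Choose an invertible
\(R\) with \(RV_0R^\T=I\) and \(RV_1R^\T=\diag(e^{\mu_i})\). Then
\(|\mu_i|\leq M\) and \(\sum_i\mu_i^2=8s^2\).

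Take an analytic shortest path of constant speed on \([0,1]\). Let
\(R\tilde VR^\T=LL^\T\) be the Cholesky factorization of its clipped version,
and define the Busemann-type function \(\phi=2\sum_i\mu_i\log L_{ii}\). Then
\(\phi(1)-\phi(0)=8s^2\). The matrix \(O=L^{-1}RF\) is orthogonal, and
differentiation gives
\[
    \dot\phi=\Tr(YX),\qquad Y=O^\T\diag(\mu)\,O .
\]
Hence
\begin{equation}
    \sum_{k,l}\frac{|X_{kl}|^2}{\omega_{kl}}
    \geq2\dot\phi-\sum_{k,l}\omega_{kl}|Y_{kl}|^2 .
    \label{eq:young}
\end{equation}
We have \((x_kx_l)^{-1}\leq(x_k^{-2}+x_l^{-2})/2\) and
\(\sum_l|Y_{kl}|^2\leq2M^2\). It follows that
\[
    \sum_{k,l}\omega_{kl}|Y_{kl}|^2
    \leq8s^2(1+y^{-2})+2M^2\,\#\{k:x_k<y\}.
\]

Let \(\theta_k\) be the total time during which \(x_k<y\), and put
\(\xi_k=\log\min\{x_k,x\}\). Where \(x_k<x\), one has
\(8\dot u_k^2\geq2\dot\xi_k^2\). Integrating Lemma~\ref{lem:clip} and using
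Eq.~\eqref{eq:young}, we obtain
\[
    8\dB^2\geq8s^2(1-y^{-2})
    +2\sum_k\Bigl(\int_0^1\dot\xi_k^2\,dt-M^2\theta_k\Bigr).
\]
If \(\theta_k>0\), then \(\xi_k\) falls from \(\log x\) to \(\log y\) and rises
again. Its variation on the remaining time set, of measure \(1-\theta_k\), is
at least \(M/2\). By the Cauchy--Schwarz inequality,
\[
    \int_0^1\dot\xi_k^2\,dt\geq\frac{M^2}{4(1-\theta_k)}\geq M^2\theta_k .
\]
Every term in the last sum over \(k\) is therefore nonnegative.
\end{proof}

Together with the upper bound in Eq.~\eqref{eq:main}, this gives
\(\dB/\dF\to1\), uniformly in \(N\), whenever \(\Lambda=o(x^4)\). The endpoints
of Eq.~\eqref{eq:shortcut} have \(\Lambda=e^{2s}\). They show that the exponent
\(4\) cannot be replaced by any number above \(2+2\sqrt2\).

\subsection{Loss of uniqueness}

\begin{theorem}[Uniqueness threshold]
\label{thm:threshold}
Define
\begin{equation}
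    \kappa=\max_{\tau>0}\frac{\tau\tanh\tau-1}{\cosh^2\tau},
    \qquad x_c=\sqrt{1+2/\kappa}\approx5.30 .
    \label{eq:xc}
\end{equation}
If \(1<x\leq x_c\), any two one-mode states with symplectic eigenvalue \(x\)
are joined by a unique shortest path. If \(x>x_c\), then for every \(N\) some
two states with all symplectic eigenvalues equal to \(x\) are joined by at
least two shortest paths.
\end{theorem}

\begin{proof}
Equation~\eqref{eq:parametric} gives \(d\tau/dz=-z/[(z^2-1)\tanh\tau]\) and
\begin{equation}
    \sigma_x'(z)=\tau-\frac{z^2+1}{(z^2-1)\tanh\tau}.
\end{equation}
Thus \(\sigma_x'(z)\leq0\) exactly when
\((x^2-1)(\tau\tanh\tau-1)\leq2\cosh^2\tau\). As \(z\) ranges over \((1,x)\),
\(\tau\) ranges over \((0,\infty)\). So the analytic function \(\sigma_x\) is
strictly decreasing if \(x\leq x_c\), and it is not monotone if \(x>x_c\). In
the first case, Proposition~\ref{prop:one-mode} gives uniqueness.

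Let \(x>x_c\), and suppose that Eq.~\eqref{eq:Psi} has a unique minimizer
\(z(s)\) for every \(s>0\). The function \(\Psi_x\) is continuous, being a
distance, and \(\sigma_x:(1,x)\to(0,\infty)\) is proper. If \(s_n\to s\), the
points \(z(s_n)\) therefore stay in a compact subset of \((1,x)\), and each of
their limit points is a minimizer for \(s\). Hence \(z(s)\) is continuous. It
is injective because \(\sigma_x(z(s))=s\). It tends to \(x\) as \(s\to0\) and
to \(1\) as \(s\to\infty\). It is thus a monotone bijection onto \((1,x)\) with
inverse \(\sigma_x\), a contradiction.

So some one-mode pair has two shortest paths. By Theorem~\ref{thm:main}, both
remain shortest when fixed modes \(xI_2\) are appended.
\end{proof}

The maximum in Eq.~\eqref{eq:xc} occurs where
\(\tau(3\tanh^2\tau-1)=3\tanh\tau\), at \(\tau\approx1.718\). The threshold
corresponds to a thermal occupation \((x_c-1)/2\approx2.15\).

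\section{Interpretation, limitations, and outlook}
\label{sec:outlook}

\subsection{The boundary and the high-noise regime are linked}

At the level of tensors, the pure boundary and the high-noise region are
separate limits. Distances connect them. By Eq.~\eqref{eq:warped}, squeezing
near the boundary is cheaper than at high noise by a factor of \(\sqrt2\).
Reaching the boundary takes a length of about \(\frac12\log x\). The detour
pays once the required squeezing is large enough. For example, the path
\eqref{eq:shortcut} passes through a thermal state of occupation
\(\alpha\approx xe^{-s}\). Beyond the critical radius this state is almost the
vacuum, although both endpoints are highly mixed. Theorem~\ref{thm:main} shows
that no use of additional modes improves on the best one-mode detour.

The limits of high noise and large separation therefore do not commute. At
fixed \(s\), the ratio \(\dB/\dF\) tends to \(1\) as \(x\to\infty\). At fixed
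\(x\), its minimum tends to \(1/\sqrt2\) as \(s\to\infty\). By
Theorem~\ref{thm:quotient}, the same holds for the Gaussian purification
complexity with Fubini--Study cost, which equals \(\dB\) up to normalization.

\subsection{Scope and open questions}

All results concern centered states and paths that remain Gaussian. The
distance formula \eqref{eq:distance} is a minimization, and we do not claim a
closed form for general pairs. Three questions remain open. The optimal
exponent in Proposition~\ref{prop:extensive} lies between \(4\) and
\(2+2\sqrt2\), and we have not determined it. The uniqueness statement in
Theorem~\ref{thm:threshold} covers one mode at equal temperature, and the full
cut locus is unknown. Finally, we do not know whether \(\dB^2\) is additive for
general tensor products.

\section{Conclusion}

The closed Gaussian domain with its Bures length metric is a quotient of a
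Siegel space. Its shortest paths have an explicit exponential form, and its
boundary singularities are Bures--Wasserstein cones. For any number of modes,
the least Bures distance at a given noise level and Fisher--Rao distance is the
one-mode value \(\Psi_x(s)\). As a result, the high-noise classical limit holds
for distances on a range of radius \((1+\sqrt2)\log x\), and this constant is
optimal.

\appendix

\section{Lower bound in Lemma~\ref{lem:asymptotic}}
\label{app:estimate}

Fix \(z\in(1,x)\), and write \(s=\sigma_x(z)\) and \(\ell=\ell_x(z)\). It
suffices to show that \(\ell\geq s-C/x\) or
\(\ell\geq(s+\log x)/\sqrt2-C/x\).

The definition of \(\tau\) gives \(z^2-\tanh^2\tau=x^2/\cosh^2\tau\). Hence
\[
    \artanh\frac{\tanh\tau}{z}
    =\log\frac{z\cosh\tau+\sinh\tau}{x}
    \leq\tau+\log z-\log x .
\]
We also use \(\sqrt{2+2z^2}\geq z+1\) and \(\sqrt{1+z^2}-z\geq1/(3z)\). These
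yield
\begin{align}
    \sqrt2\,\ell-s-\log x&\geq-\log z,\label{eq:A1}\\
    \ell-s&\geq\log x-\log z-\bigl(1+z-\sqrt{1+z^2}\bigr)\tau,\label{eq:A2}\\
    \ell-s&\geq\frac{\tau}{3z}-\artanh\frac1z .\label{eq:A3}
\end{align}
For \(x<100\), Eq.~\eqref{eq:A1} suffices, with \(C=400\). For \(x\geq100\),
there are three cases.

If \(z\leq1+1/x\), the right side of Eq.~\eqref{eq:A1} is at least \(-1/x\).

If \(1+1/x\leq z\leq1.01\), then \(z^2-1\geq2/x\). Thus
\(e^\tau\leq2\cosh\tau\leq\sqrt2\,x^{3/2}\). The coefficient in parentheses in
Eq.~\eqref{eq:A2} is at most \(0.59\), so
\[
    \ell-s\geq\log x-0.01-0.59\,(1.5\log x+0.35)>0 .
\]

If \(z\geq1.01\), then \(\artanh(1/z)\leq3/z\), and Eq.~\eqref{eq:A3} gives
\(\ell-s\geq(\tau-9)/(3z)\). This is nonnegative for \(\tau\geq9\). For
\(\tau<9\), one has \(z\geq x/\cosh9\), so \(\ell-s\geq-3\cosh(9)/x\).

The value \(C=3\cosh9\) therefore works in all cases. We have not tried to
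optimize it.

\end{document}
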